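# Time reversal and the decoherence of a qubit beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit coupled to its environment by a time reversal invariant random matrix loses purity more slowly from a real initial state than from a complex one. Kaplan, Leyvraz, Pineda and Seligman found this in linear response, which applies while the purity is close to one. We obtain the large-environment limit of their model for every ratio of coupling to level spacing, uniformly in time, and prove that it is self averaging. Their formula is the first order of a series that converges everywhere. The effect is permanent: a pure state becomes completely mixed if and only if it is orthogonal to its time reverse. At weak coupling we find the whole decay in closed form, and real states end at purity 5/8. At strong coupling we find the weak localization correction to the golden rule and the sharp size of the surviving memory.

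&nbsp;

A real Hamiltonian has real eigenvectors, and in these every observable that is odd under time reversal has expectation zero. A qubit in a time reversal invariant (TRI) environment should therefore forget the component $r_y$ of its Bloch vector, while nothing forces it to forget $r_x$ and $r_z$. The beginning of this process was described by Kaplan *et al* [1], building on [2], for the model

$$H=H_0+\lambda V,\qquad H_0=1\otimes H_{\rm e}.\tag{1}$$

Here $H_{\rm e}$ and $V$ are independent matrices from the Gaussian orthogonal ensemble (GOE), of sizes $N$ and $2N$. We normalize both by $\langle V_{ij}^2\rangle=1+\delta_{ij}$. The levels of $H_{\rm e}$ are then $2\sqrt N x_k$, with the $x_k$ following the semicircle law on $[-1,1]$, and the Heisenberg time at the band centre is $\tau_{\rm H}=2\sqrt N$. For a pure qubit state with $r_y=\sin\gamma$, their result for the purity is

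$$P(t)\approx1-\lambda^2\{t^2[3-\cos2\gamma]+2t\tau_{\rm H}-2B_2(t)\},\tag{2}$$

where $B_2(t)=2\int_0^td\tau\int_0^\tau d\tau'\,b_2(\tau'/\tau_{\rm H})$ and $b_2$ is the GOE form factor. This is of second order in $\lambda$, and says nothing once the purity has dropped appreciably. We shall follow the qubit for all values of

$$\kappa=\lambda\tau_{\rm H},\qquad u=\lambda t.$$

An environment with a single level shows what to expect. The qubit then precesses in a static field in the $xz$ plane, whose two components are standard Gaussians. Averaging over the field multiplies $r_y$ by $g(u)$, and $r_x,r_z$ by $[1+g(u)]/2$, where

$$g(u)=\int_0^\infty s\,e^{-s^2/2}\cos(2us)\,ds=1-2u\,e^{-2u^2}\int_0^{2u}e^{s^2/2}\,ds.\tag{3}$$

This is a planar form of Kubo–Toyabe relaxation [3]. Since $g(\infty)=0$, half of $r_x$ and $r_z$ survives. The difficulty is to control infinitely many coupled levels for arbitrarily long times.

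Later work on such models on the Heisenberg scale used linear response and its heuristic exponentiation [4, 5]. Exact results are known for the fidelity amplitude [6], for a single doorway state [7], and for a fully invariant total Hamiltonian [8, 9]. In the last case the average channel is known to distinguish symmetric from antisymmetric operators [9]. Rigorous theories of relaxation [10, 11] and of Breit–Wigner eigenvectors [12, 13] work with energy windows containing a diverging number of levels, whereas at fixed $\kappa$ individual levels matter. Incomplete relaxation at couplings comparable to the level spacing was studied in [14, 15] for a spin with its own level splitting. We know of no earlier solution of (1) beyond (2) at fixed $\kappa$.

To state the result, let the environment start in any unit vector $\phi$ independent of $H_{\rm e}$ and $V$. Since (2) presupposes a single Heisenberg time, we also allow $\phi$ to be projected on the levels with $|x_k|\le\delta$ and renormalized. The value $\delta=1$ means no projection. For a function $f(\kappa,u)$, let $f_\delta$ be the mean of $f(\kappa\sqrt{1-x^2},u)$ over $|x|\le\delta$ with the semicircle weight.

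*There are continuous functions $a(\kappa,u)\ge0$ and $b(\kappa,u)\ge0$ such that, for every fixed $\kappa>0$ and $0<\delta\le1$,*

$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \Big\langle\big|\mathbf r(t)-\big(a_\delta r_x,\ (a_\delta-b_\delta)r_y,\ a_\delta r_z\big)\big|^2\Big\rangle=0.\tag{4}$$

*They have the following properties.*

*(i) They are the sums of their perturbation series, $a=1+\sum_{n\ge1}a^{(n)}$ and $b=\sum_{n\ge1}b^{(n)}$. The terms of order $\lambda^{2n}$ obey, with an absolute constant $C$,*

$$|a^{(n)}|+|b^{(n)}|\le[Cu(u+\kappa)/n]^n.\tag{5}$$

*(ii) As $u\to\infty$ both tend to the same number $m(\kappa)>0$. For $\kappa\le\kappa_0$,*

$$|a-m|+|b-m|\le C(\kappa_0)\,u^{-1/8}.\tag{6}$$

*(iii) As $\kappa\to0$, uniformly in $u\ge0$,*

$$a\to\tfrac12(1+g),\qquad b\to\tfrac12(1-g),\qquad m\to\tfrac12.\tag{7}$$

*(iv) As $\kappa\to\infty$ with $y=2\lambda^2\tau_{\rm H}t$ fixed,*

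$$a\to e^{-y},\qquad \kappa^2b\to1-(1+y)e^{-y}.\tag{8}$$

*Moreover, for large $\kappa$,*

$$\sup_u b\le C/\kappa,\qquad m=\kappa^{-2}\,[1+O(\kappa^{-1/5})].\tag{9}$$

Dropping the index $\delta$, the limiting purity is thus

$$P=\tfrac12\left[1+a^2\cos^2\gamma+(a-b)^2\sin^2\gamma\right]\ \xrightarrow[u\to\infty]{}\ \tfrac12\left[1+m^2\cos^2\gamma\right].\tag{10}$$

At weak coupling it becomes

$$P=\tfrac12+\tfrac18[1+g(u)]^2\cos^2\gamma+\tfrac12g(u)^2\sin^2\gamma.\tag{11}$$

Equation (4) proves the self averaging at fixed $\gamma$ seen numerically in [1]. If the initial state is uniform on the Bloch sphere, $\sin^2\gamma$ has variance $4/45$, and the standard deviation of the purity is $\sigma_P=b\,|2a-b|/(3\sqrt5)$ at all times. Its leading term is the value $4u^2/(3\sqrt5)$ of [1].

We begin the derivation with a symmetry argument valid at finite $N$. Work in a real eigenbasis of $H_{\rm e}$, and call the $2N$ product states *sites*. Each level $\epsilon_k$ carries a doublet of sites, labelled $0,1$ when $k$ is understood. Let $U_{[lk]}$ be the $2\times2$ blocks of $U=e^{-iHt}$. Since $U$ is symmetric, we may define

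$$U_{[kk]}=c_0+c_x\sigma_x+c_z\sigma_z,\qquad a_k=|c_0|^2,\qquad b_k=|c_x|^2+|c_z|^2.$$

Conjugate $V$ by $\oplus_kO_k$, with independent Haar distributed $O_k\in{\rm O}(2)$. This preserves the law of $H$ and the numbers $a_k,b_k$. For the initial qubit state $\rho=|\chi\rangle\langle\chi|$ we have $r_\mu(t)=\langle\phi|X|\phi\rangle$, where $X=\langle\chi|U^\dagger\sigma_\mu U|\chi\rangle$ has norm at most one and

$$X_{kk}=\sum_l{\rm tr}\,\big(\sigma_\mu U_{[lk]}\,\rho\,U_{[lk]}^\dagger\big).$$

The signs $O_k\to-O_k$ remove the off-diagonal part of $X$ from the average. The terms $l\ne k$ vanish as well, because $O_l^T\sigma_\mu O_l$ has mean zero. The term $l=k$ maps $\rho$ to $a_k\rho+\frac12b_k(\sigma_x\rho\sigma_x+\sigma_z\rho\sigma_z)$. With $q_k=|\phi_k|^2$, the mean of $\mathbf r(t)$ over the $O_k$ is therefore

$$\sum_kq_k\big(a_kr_x,\ (a_k-b_k)r_y,\ a_kr_z\big).\tag{12}$$

Writing $\langle\cdot\rangle_V$ for the average over $V$ alone, we have $\langle b_k\rangle_V=2\langle|U_{01}|^2\rangle_V$. The anisotropy is thus twice the probability that the environment returns to its initial level with the qubit flipped. In particular, real states have the largest mean overlap $\langle\chi|\rho(t)|\chi\rangle$ for all $N$, $\lambda$ and $t$.

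The variance around (12) is at most $C\sum q_k^2$. Indeed, the off-diagonal part of $X$ contributes at most $2\sum q_kq_l|X_{kl}|^2\le2\sum q_k^2$. Changing one $O_l$ changes the diagonal part by at most $4q_l+2\sum_kq_k\|U_{[lk]}\|_{\rm HS}^2$. The matrix $\frac12\|U_{[lk]}\|_{\rm HS}^2$ is doubly stochastic, so the Efron–Stein inequality gives the claim.

Let $W$ be the window of retained levels and $M$ their number. Before projection, the $q_k$ are exchangeable, independent of the spectrum and of $V$, and satisfy $\langle q_k^2\rangle\le3/N^2$. We may therefore replace them by $1/M$ on $W$, with an error that vanishes uniformly in $t$. It remains to study

$$\hat a=\frac1M\sum_{k\in W}a_k,\qquad\hat b=\frac1M\sum_{k\in W}b_k.$$

For this we need some bounds on the spectrum of the environment. From now on energies are measured in central level spacings, so that $\tau_{\rm H}=2\pi$ and $\lambda=\kappa/2\pi$. Constants will be independent of $N$ and $\delta$, for $N$ large. If $n(I)$ counts the levels in an interval $I$, and $n_{\rm sc}(I)$ is its semicircle value, then

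$$\|n(I)-n_{\rm sc}(I)\|_p\le C\big(\sqrt{p|I|}+p\big),\qquad p\ge1.\tag{13}$$

This combines three known facts. Mean counts in the GOE and in the unitary ensemble (GUE) differ from $n_{\rm sc}$ by $O(1)$ [16]. A GUE count is a sum of independent Bernoulli variables [17], so Bernstein's inequality gives (13) for it. Finally, every second level of the union of independent GOE spectra of sizes $N$ and $N+1$ forms a GUE spectrum [18]. Jensen's inequality then transfers the bound to one GOE.

Put $G(z)=(H_0-z)^{-1}$, $S={\rm tr}\,G$ and $\eta={\rm Im}\,z>0$. The semicircle value of $S$ satisfies $|S_{\rm sc}|\le2\pi$. Integrating (13) by parts, starting from ${\rm Re}\,z$, gives

$$\|S-S_{\rm sc}\|_p\le C\big(\sqrt{p/\eta}+p/\eta\big).$$

We also need this bound as seen from a level. Let an overbar denote $\langle M\rangle^{-1}\langle\sum_{k\in W}\cdots\rangle$. Since $|S'|\le{\rm Im}\,S/\eta$, the function $\eta|S|$ increases with $\eta$, and for $\eta\ge1$ a unit horizontal shift changes it by at most a factor $e$. Grouping the levels into unit intervals and using the Cauchy–Schwarz inequality, we obtain

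$$\overline{\big(\eta|S(\epsilon_k+z)|\big)^p}\le[C(\eta+p)]^p,\qquad\overline{\xi(\epsilon_k+z)^p}\le C_p\,\eta^{-p/2}.\tag{14}$$

The first bound holds for all $\eta>0$. In the second, $\eta\ge1$ and $\xi(z)$ is the maximum of $|S-S_{\rm sc}|$ on the box $|{\rm Re}(z'-z)|\le\eta$, $\eta/2\le{\rm Im}\,z'\le2\eta$. By subharmonicity, this maximum is controlled by the mean over a larger box.

We can now sum the perturbation series. For sites in doublet $k$, the order $\lambda^{2n}$ of $\langle U_{ij}U^*_{i'j'}\rangle_V$ is

$$\frac{\lambda^{2n}}{4\pi^2}\sum_{p+q=2n}\iint dz\,dw^*\,e^{-i(z-w^*)t}\Big\langle[G(z)(VG(z))^p]_{ij}\,[G(w^*)(VG(w^*))^q]_{i'j'}\Big\rangle_V.\tag{15}$$

Here $z,w$ run over $\mathbb R+i\eta$, and $\eta$ may be chosen separately in each order. A Wick contraction consists of open lines, which stay in doublet $k$, and closed loops, which are traces of products of $G$'s.

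Let $\Theta=\eta\max(|S(z)|,|S(w)|)$. Since ${\rm tr}|G|^2={\rm Im}\,S/\eta$, a loop with $r$ factors is bounded by $\Theta\eta^{-r}$. Keep the four outer factors, and bound the other factors on open lines by $1/\eta$. A contraction with $F$ loops is then at most

$$\Theta^F\,\eta^{2-2n}\,|z-\epsilon_k|^{-2}\,|w-\epsilon_k|^{-2}.$$

For the integer $\nu=\lceil\Theta\rceil$, the sum of $\nu^F$ over all contractions equals $\langle(Y^p)_{11}(Y^q)_{11}\rangle$, where $Y$ is a $\nu\times\nu$ GOE matrix. It is therefore at most $\langle\|Y\|^{2n}\rangle\le[C(\nu+n)]^n$. By (14), the barred absolute value of (15) is at most

$$e^{2\eta t}\left[C\lambda^2(\eta+n)/\eta^2\right]^n.$$

If $p$ or $q$ is zero, one integral is just a phase and the same bound holds. The choice $\eta=n/t$ gives the bound (5), uniformly in $N$.

Each order has a limit as $N\to\infty$. Near a point $|x|<1$, the levels converge in law to the bulk GOE process of density $\sqrt{1-x^2}$. This process is stationary, and it is ergodic because its cluster functions decay [19]. By (13), $S$ converges jointly with the levels to

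$$c(x)+2\lim_{L\to\infty}\sum_{|\epsilon|\le L}(\epsilon-z)^{-1},$$

with $c(x)$ real (compare [20]). The longer loops converge absolutely.

The constant $c$ drops out of (15). To see this, differentiate the sum of contractions of order $n$ with respect to $c$. This deletes a one-factor loop and leaves a contraction of order $n-1$ with one $G$ squared. The result is $\partial_z+\partial_{w^*}$ applied to the sum of order $n-1$, and this integrates to zero against $e^{-i(z-w^*)t}$.

We define $a^{(n)}$ and $b^{(n)}$ as the means per level of the corresponding combinations of (15), in the bulk process of unit density. At the point $x$, rescaling the energy replaces $\kappa$ by $\kappa\sqrt{1-x^2}$ and preserves $u$.

Now write the sum over $W$ as an average of sums over intervals of a fixed large length. Each such sum converges in law and is uniformly integrable by (14). As the length grows, the ergodic theorem replaces it by its mean. The bound (5) lets us sum over $n$, so $\langle\hat a\rangle_V\to a_\delta$ and $\langle\hat b\rangle_V\to b_\delta$. As functions of $V$ in the Hilbert–Schmidt norm, $\hat a$ and $\hat b$ have Lipschitz constant $Cu/\sqrt M$, hence variance $O(u^2/M)$. This proves (i), and it proves (4) on bounded ranges of $u$.

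In first order,

$$b^{(1)}=2u^2,\qquad a^{(1)}=-2u^2-4\lambda^2\,\overline{\sum_{l\ne k}\frac{1-\cos(\epsilon_l-\epsilon_k)t}{(\epsilon_l-\epsilon_k)^2}}=-\lambda^2[2t^2+2t\tau_{\rm H}-2B_2(t)].$$

We thus recover (2), now with the error bound $O(u^2(u+\kappa)^2)$.

Long times require a different argument. Let $E_\alpha,\psi_\alpha$ be the ordered eigenvalues and real eigenvectors of $H$, and let $w_{k\alpha}$ be the weight of $\psi_\alpha$ on doublet $k$. We say that $\alpha$ is in the window if the site of the same rank is. The window has length of order $N$, while $\|\lambda V\|=O(\sqrt N)$. Its $2M$ eigenvectors therefore have total weight $o(M)$ outside its $2M$ sites, and conversely.

Both $\hat a$ and $\hat b$ have the form $\sum_{\alpha\beta}c_{\alpha\beta}e^{-i(E_\alpha-E_\beta)t}$, where the coefficients depend only on the eigenvectors and

$$|c_{\alpha\beta}|\le\frac1{4M}\sum_{k\in W}w_{k\alpha}w_{k\beta}.$$

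For a real two-vector, $(\psi^T\sigma_x\psi)^2+(\psi^T\sigma_z\psi)^2=|\psi|^4$. Hence the terms $\alpha=\beta$ give the same number in both cases, namely $\hat m=(4M)^{-1}\sum_{k\in W}\sum_\alpha w_{k\alpha}^2$.

The $|c_{\alpha\beta}|$ have row sums at most $1/2M$ and total at most one. Expand $|\hat a-\hat m|^2$ as a sum over four indices. The terms in which the first index is repeated have total weight at most $1/M$. In the others we integrate over the first eigenvalue and obtain, uniformly in $t$,

$$\langle|\hat a-\hat m|^2\rangle\le o(1)+\mathsf E\,\Big|\int e^{-iEt}p_\alpha(E)\,dE\Big|.\tag{16}$$

The same holds for $\hat b$. Here $\mathsf E$ averages over the ensemble and over $\alpha$ in the window, and $p_\alpha$ is the density of $E_\alpha$ given $H_{\rm e}$, all eigenvectors and the other eigenvalues.

On $(E_{\alpha-1},E_{\alpha+1})$ this density is a Gaussian times $\prod_{\beta\ne\alpha}|E-E_\beta|$. Thus $p_\alpha=e^{-\varphi}$ with

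$$\varphi''(E)=\frac1{2\lambda^2}+\sum_{\beta\ne\alpha}\frac1{(E-E_\beta)^2}.$$

For any $D$, the set where $\varphi''\le D^2$ is an interval. Within $1/2D$ of any of its points we have $\varphi''\le4D^2$. At such a point, $p_\alpha(E+s)+p_\alpha(E-s)\ge2e^{-1/2}p_\alpha(E)$ for $0\le s\le1/2D$, and normalization gives $p_\alpha(E)\le2D$. Since $p_\alpha$ is unimodal, integration by parts on this interval bounds the last term of (16) by

$$4D/t+\mathsf E\,\mathbf 1\{\varphi''(E_\alpha)>D^2\}.\tag{17}$$

We must therefore show that eigenvalues of $H$ rarely crowd together. Let $s_k(t)=\langle U_{00}\rangle_V$. The terms $q=0$ of (15) give $\overline{|e^{i\epsilon_kt}s_k(t)-1|}\le C\lambda^2t(1+t)$. Apply the inequality

$$\mu(|E|>L)\le\frac L2\int_{-2/L}^{2/L}(1-{\rm Re}\,\hat\mu)\,dt$$

to the spectral measure of a site, centred at its energy. It shows that the mean weight of $\psi_\alpha$ on sites farther than $L$ from $E_\alpha$ is at most $C\lambda^2(1+L)/L^2$. Take $\kappa\le\kappa_0$, $R\ge1$ and $L=R\lambda$, and let the constants in this argument depend on $\kappa_0$. Then all but a fraction $C/R$ of the eigenvectors have weight at least $3/4$ within $L$ of their eigenvalue. Call these localized.

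Minami's lemma [21] states that a $2\times2$ principal minor of ${\rm Im}(H-z)^{-1}$ has mean at most $\pi^2p_{\max}^2$, if the diagonal entries of $H$ are independent of each other and of the rest, with densities at most $p_{\max}$. The spectral projector on $[E-d,E+d]$ is at most $2d\,{\rm Im}(H-E-id)^{-1}$. Its principal $2\times2$ minors thus have mean at most $\pi d^2/\lambda^2$.

Take $d=\lambda/R^3$, and sum these minors over pairs of sites within $2L$ of $E$. By the Cauchy–Binet formula, each pair of localized eigenvectors in the interval contributes at least $(3/4)^2-(1/4)^2=1/2$. Integrating over $E$, and counting the pairs of sites by (14), we find that the mean number of localized pairs closer than $d$ is at most

$$CM\,d\,L(1+L)/\lambda^2\le CM/R.$$

So at most a fraction $C/R$ of consecutive gaps are smaller than $d$. By the discrete maximal inequality, for all but a fraction $C/R$ of the $\alpha$, such gaps make up at most half of any run of gaps that starts at $\alpha$. For these $\alpha$ we have $|E_\alpha-E_\beta|\ge d|\alpha-\beta|/2$ throughout the window. Eigenvalues outside the window add $o(1)$ to $\varphi''$, except for the $o(M)$ values of $E_\alpha$ within $N^{3/4}$ of its ends.

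We may therefore take $D=CR^3/\lambda$, and (17) is at most $C(R^3/u+1/R)$. Hence

$$\limsup_{N\to\infty}\ \sup_{u\ge R^4}\ \langle|\hat a-\hat m|^2+|\hat b-\hat m|^2\rangle\le C/R.$$

Together with the convergence on bounded ranges of $u$, this shows that $\hat m$ converges to a constant, and it completes the proof of (4). Letting $\delta\to0$ gives (6).

To see that $m>0$, introduce the inverse participation ratio $\mathcal I_i=\sum_\alpha\psi_{\alpha i}^4\le1$ of site $i$. For $R$ large, the mean weight within $L$ of the eigenvalue is at least $1/2$. If $\nu_i$ counts the sites within $2L$ of site $i$, the Cauchy–Schwarz inequality gives, as $N\to\infty$,

$$\tfrac14\le\overline{\nu\,\mathcal I}\le\big(\overline{\nu^2}\ \overline{\mathcal I}\big)^{1/2}.$$

Here $\overline{\nu^2}$ is bounded by (14), and $\hat m$ is at least half the mean of $\mathcal I_i$ over the window. This completes (ii).

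The weak coupling limit follows quickly. If $\kappa\to0$ at fixed $u$, then $t\to\infty$. In (15) put $\eta=1/t$, and measure $z-\epsilon_k$ and $w-\epsilon_k$ in units of $\eta$. The bulk process has no multiple points, so each rescaled loop tends almost surely to the contribution of doublet $k$ alone. By (14) and (5), the series converges to that of the one-level problem (3), uniformly for bounded $u$. The bound (6) extends the convergence to all $u$, which proves (iii).

For strong coupling we use the Ward identity for rotations that do not commute with $H_0$. Let $x_{ij}=\epsilon_i-\epsilon_j$ for two sites, and let $\mathcal D_{ij}$ be the derivative along the rotation $H\to OHO^T$ in their plane. It fixes the eigenvalues and acts on an eigenvector as $\psi_i\partial_j-\psi_j\partial_i$. The density of $H$ is proportional to $\exp[-{\rm tr}(H-H_0)^2/4\lambda^2]$, and its logarithmic derivative is $-x_{ij}H_{ij}/\lambda^2$. Rotations preserve Lebesgue measure, so

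$$x_{ij}\langle H_{ij}F\rangle_V=\lambda^2\langle\mathcal D_{ij}F\rangle_V.\tag{18}$$

In what follows we take $N\to\infty$ and then $\delta\to0$, with upper limits for error terms. Thus $S_{\rm sc}=2\pi i$ near the window.

First take $F={\rm Re}(U_{01}^*U_{j1})$, with $j$ outside the doublet. Then $\mathcal D_{0j}F=|U_{01}|^2-|U_{j1}|^2$. Sum (18) over the $\nu$ such sites with $|x_{0j}|\le\lambda$. With $p=\langle|U_{01}|^2\rangle_V$, unitarity and the Cauchy–Schwarz inequality give $\nu p\le1+\sqrt{\nu p}$. Hence $\langle b_k\rangle_V\le6/\nu$ at all times. By (13), $\nu\ge\lambda$ for all but a fraction $O(1/\lambda)$ of the levels. This proves the first part of (9).

Next, the Schrödinger equation gives $\partial_t|U_{01}|^2=2\sum_jH_{0j}\,{\rm Im}(U_{01}^*U_{j1})$. For $j$ outside the doublet, this imaginary part is invariant under rotations of the plane $(0,j)$. All these terms therefore have mean zero by (18), and we are left with the exact relation

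$$\partial_t\langle b_k\rangle_V=4\lambda\,\langle V_{01}\,{\rm Im}(U_{01}^*U_{11})\rangle_V.$$

By Gaussian concentration, each entry of $U$ is within $O(u)$ of its mean in every $L^p$. We may thus replace $U_{11}$ by $s_k$ and integrate by parts in $V_{01}$, using $\langle U_{01}\rangle_V=0$. This gives

$$\partial_t\langle b_k\rangle_V=4\lambda^2\,{\rm Re}\Big[s_k(t)^*\int_0^ts_k(\tau)s_k(t-\tau)\,d\tau\Big]+O\big(\lambda(u^2+u^3)\big),\tag{19}$$

and likewise $\langle a_k\rangle_V=|s_k|^2+O(u^2)$.

Let $\lambda\to\infty$ at fixed $y=4\pi\lambda^2t$, and put $\eta=1/t$ in the series for $s_k$. By (14), a one-factor loop equals $2\pi i+O(\eta^{-1/2})$. A loop with $r\ge2$ factors is a derivative of $S$ and is $O(\eta^{1/2-r})$. A contraction of order $n$ with $F_1$ loops of the first kind and $F_2$ of the second therefore contributes $O(\eta^{-n+F_1+F_2/2})$.

Since $F_1+F_2\le n$, only the contraction with $F_1=n$ survives. Summing these gives $e^{i\epsilon_kt}s_k\to e^{-y/2}$ in barred mean. We insert this in (19) and integrate. The error is $O(u^3)=O(\kappa^{-3})$, and the main term is $\kappa^{-2}\int_0^yy'e^{-y'}dy'$. This proves (8).

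Finally we compute $m$ for large $\kappa$. The answer is the one suggested by Gaussian eigenvectors with a Breit–Wigner envelope. That picture is established in [12] when $\kappa$ grows as a power of $N$, but here $N\to\infty$ comes first. We use instead a sum rule of virial type.

For an eigenvector $\psi$ in the window put $f_i=\psi_i^2$, and define

$$Z_{ij}=\Big\langle\sum_{\alpha\ \text{in window}}f_if_j\Big\rangle_V,\qquad I=\mathsf E\sum_if_i^2.$$

Fix $\varepsilon=1/40$. Equation (18) with $F=\psi_i^3\psi_j$, and the Gaussian tail of $V_{ij}$, give for $i\ne j$

$$|Z_{ii}-3Z_{ij}|\le\frac{|x_{ij}|}\lambda\left[\lambda^\varepsilon(Z_{ii}+Z_{jj})+O(\lambda^{-\infty})\right],\tag{20}$$

where $O(\lambda^{-\infty})$ is smaller than every power. In particular $Z_{00}=3Z_{01}$, so that $m=\frac23I$.

Set $\ell=\lambda^{1/2}$ and $z_i=\epsilon_i+i\ell$, and define

$$K_{ij}=\frac{x_{ij}}{x_{ij}^2+\ell^2},\qquad\Lambda_{ij}=1-x_{ij}K_{ij},\qquad\Phi=Kf,\qquad v_i=\psi_i\sum_j\Lambda_{ij}V_{ij}\psi_j.$$

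In the identity $\sum_{ij}\Phi_i\psi_i(H-E_\alpha)_{ij}\psi_j=0$, insert

$$(H-E_\alpha)_{ij}=(\epsilon_i-E_\alpha)\delta_{ij}+\lambda\Lambda_{ij}V_{ij}+K_{ij}x_{ij}H_{ij}.$$

By the antisymmetry of $K$, the first term gives $\frac12-\frac12f^T\Lambda f$. The second gives $\lambda\,\Phi\cdot v$. To the third we apply (18), with

$$\mathcal D_{ij}(\Phi_i\psi_i\psi_j)=\Phi_i(f_i-f_j)+2K_{ij}f_if_j.$$

Writing $h_i=\sum_jK_{ij}=-{\rm Re}\,S(z_i)$, we obtain the sum rule

$$\lambda^2\mathsf E|\Phi|^2=\tfrac12-\tfrac12\mathsf E\,f^T\Lambda f+\lambda\,\mathsf E\,\Phi\cdot v+\lambda^2\,\mathsf E\sum_{ij}\left[\tfrac12(h_i-h_j)K_{ij}+2K_{ij}^2\right]f_if_j.\tag{21}$$

With $\Delta_{ij}=[S(z_i)-S(z_j)]/(z_i-z_j)$, read as a derivative when $z_i=z_j$, partial fractions give

$$(K^TK)_{ij}=\tfrac12{\rm Re}\Big[\Delta_{ij}+\frac{S(z_i)-S(z_j)^*}{z_i-z_j^*}\Big]=T_{ij}+O(|\Delta_{ij}|),\qquad T_{ij}=\frac{2\ell\,{\rm Im}\,S(z_i)}{x_{ij}^2+4\ell^2}.$$

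We also have $|(h_i-h_j)K_{ij}|\le|\Delta_{ij}|$.

To estimate the errors, put $\omega_{ij}=(|x_{ij}|+\ell)^{-1}$ and $J=I+\lambda^{-2}$. Call a site of the window regular if

$$\xi(z_i)\le\lambda^\varepsilon\ell^{-1/2},\qquad\sum_{j:\,|x_{ij}|\le\lambda^3}\omega_{ij}\le\lambda^\varepsilon.$$

By (14), with a dyadic decomposition of the sum, the other sites form a fraction $O(\lambda^{-\infty})$. The matrix $\sum_\alpha f_if_j$ has row sums at most one, and the moments of our kernels are bounded by powers of $\lambda$. The Cauchy–Schwarz inequality thus lets us discard every pair with an irregular site. For regular pairs, $2f_if_j\le f_i^2+f_j^2$ gives

$$\mathsf E\sum\omega_{ij}f_if_j\le\lambda^\varepsilon I+\lambda^{-3}\le\lambda^\varepsilon J.\tag{22}$$

On these pairs each kernel is bounded by a multiple of $\omega$:

$$\Lambda_{ij}\le2\ell\,\omega_{ij},\qquad K_{ij}^2\le\frac{2\omega_{ij}}\ell,\qquad|\Delta_{ij}|\le\frac{C\lambda^\varepsilon\omega_{ij}}{\sqrt\ell}+o(1),\qquad T_{ij}|x_{ij}|\le C\ell\,\omega_{ij}.$$

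The bound on $\Delta$ uses Cauchy's estimate when $|x_{ij}|\le\ell/2$. Its $o(1)$ comes from $S_{\rm sc}$ and vanishes as $N\to\infty$.

For the term in $v$, note that $|v|^2\le\sum_iY_if_i(\Lambda f)_i$ with $Y_i=\sum_j\Lambda_{ij}V_{ij}^2$. By (14), $Y_i$ is $O(\ell)$ in every $L^p$. The part with $Y_i>\lambda^\varepsilon\ell$ is therefore negligible, and (22) gives $\mathsf E|v|^2=O(\lambda^{1+2\varepsilon}J)$.

In the main term $\sum T_{ij}Z_{ij}$, we use (20) to replace $Z_{ij}$ by $Z_{ii}/3$ when $|x_{ij}|\le\lambda^3$. Per eigenvector this costs $O(\lambda^{2\varepsilon}\ell J/\lambda)$. The terms $j=i$ cost $O(J/\ell)$, and the range $|x_{ij}|>\lambda^3$ costs $O(\ell\lambda^{-3})$. Furthermore

$$\sum_jT_{ij}={\rm Im}\,S(z_i)\ {\rm Im}\,S(\epsilon_i+2i\ell)=4\pi^2+O(\lambda^\varepsilon\ell^{-1/2}).$$

Together these estimates give $\mathsf E|\Phi|^2=\frac43\pi^2I+O(\lambda^{-1/5}J)$. They also show that the last three terms of (21) are $O(\lambda^{9/5}J)$. Since $\kappa=2\pi\lambda$, the sum rule becomes

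$$\tfrac13\kappa^2I=\tfrac12+O\big(\kappa^{-1/5}(1+\kappa^2I)\big).$$

With $m=\frac23I$, this is the second part of (9).

To summarize, the dependence of decoherence on the orbit of the initial state, found in [1] for purities near one, persists for all times and at every finite $\kappa$. The component of the Bloch vector that is odd under time reversal is erased. The even components survive with a factor $m$, equal to two thirds of an inverse participation ratio, which is $1/2$ at weak coupling and asymptotic to $\kappa^{-2}$ at strong coupling. By (9) and (10), the difference in purity between orbits is at most $C/\kappa$ at all times, so the effect is of order one precisely when the coupling is at most of the order of the level spacing. At intermediate $\kappa$ our solution is a convergent series, and we have not summed it in closed form.
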